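\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\m}{^{-1}}
\newcommand{\bd}{\partial X}
\newcommand{\newword}[1]{\textsl{#1}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Isom}{Isom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The Serret theorem in higher dimension]{Continued fractions, geodesic hypersurfaces,\\ and the Serret theorem}
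\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Serret theorem identifies the $\PGL_2\Zbb$-orbit of an irrational number with the tail of its continued fraction. We determine the arithmetic lattices of rank one for which such a theorem is possible. A convergent continued fraction algorithm with semialgebraic pieces, whose tails are exactly the orbits of the lattice, exists iff the quotient orbifold contains a totally geodesic hypersurface of finite volume. When it exists, it can be obtained by accelerating a map with finitely many pieces bounded by spheres; this happens over every imaginary quadratic ring. When it does not, as for Heisenberg continued fractions, every algorithm fails on a set of Hausdorff codimension at most one.
\end{abstract}

\thanks{\emph{2020 Math.~Subj.~Class.}: 11J70; 37D40; 22E40.}

\maketitle

\section{Introduction}\label{intro}

By a theorem of Serret, two irrational numbers are $\PGL_2\Zbb$-equivalent precisely when their orbits under the Gauss map meet. Panti~\cite{panti} asked what becomes of this statement for other continued fraction algorithms, and treated those that arise from unimodular partitions of an interval. There the answer depends on the algorithm: the same group has algorithms that satisfy the theorem and algorithms that do not. Algorithms over rings of algebraic integers and multidimensional algorithms are mentioned in~\cite{panti}, but lie outside its scope.

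On projective spaces of dimension at least $2$ there is no Serret theorem, because tail equivalence is amenable~\cite{cfw} and the action of the integral linear group is not~\cite[\S4.3]{zimmer}. The question is therefore most natural for complex, quaternionic, octonionic and Heisenberg continued fractions, whose groups are lattices of rank one. Bowen and Series~\cite{bowenseries} constructed suitable maps for Fuchsian groups. Beyond the circle, Lakein~\cite{lakein} found a counterexample for the Hurwitz algorithm over $\Zbb[i]$, while A.~L.~Schmidt~\cite{schmidt} proved an equivalence theorem for his chains over the same ring. Convergent algorithms over all imaginary quadratic rings are due to Martin~\cite{martin}. The closest general result known to us is that of Lukyanenko and Vandehey~\cite{lv}, who prove the Serret theorem \emph{almost everywhere} for a large class of nearest-integer algorithms in rank one.

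We show that in higher dimension the group itself may forbid the Serret theorem, and we say exactly when this happens. The terms below are defined in~\S\ref{maps}. Here $Q$ is the Hausdorff dimension of the boundary on which the algorithms act.

\begin{theorem}\label{main}
Let $X$ be a noncompact symmetric space of rank one and dimension at least $3$, and let $\Gamma<\Isom X$ be an arithmetic lattice. The following are equivalent:
\begin{enumerate}
\item the Serret theorem holds for some continued fraction algorithm for $\Gamma$;
\item $\Gamma\backslash X$ contains an immersed totally geodesic hypersurface of finite volume.
\end{enumerate}
If they hold, the algorithm can be taken to be a first-return map of a slow algorithm with finitely many round pieces. If they fail, then for every algorithm the set of points whose $\Gamma$-orbit carries more than one tail has Hausdorff dimension at least $Q-1$.
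\end{theorem}

\begin{corollary}\label{bianchi}
For every imaginary quadratic field $K$ there is a map of the Riemann sphere, given by elements of $\PGL_2\Ocal_K$ on finitely many round pieces, such that two complex numbers not in $K$ have the same tail iff they are $\PGL_2\Ocal_K$-equivalent. On the other hand, the Serret theorem fails for every algorithm for a Picard modular group acting on the boundary of the complex hyperbolic plane.
\end{corollary}

Condition~(2) holds for the integral orthogonal groups of Lorentzian forms in every dimension. It fails in all non-real hyperbolic spaces, and for some closed arithmetic $3$-manifolds~\cite[\S9.5]{mr}.

In \S\ref{walls} we build an algorithm out of a family of hyperplanes, and in \S\ref{slow} we reduce it to finitely many branches. The use of hyperplanes descends from the even corners of~\cite{bowenseries}, carried to Kleinian groups in~\cite{rocha}. Finiteness of the set of walls between two points is also behind the treatment of boundary actions in~\cite{hss}. In \S\ref{entropy} we show that every algorithm has many long pairs of expansions that run side by side without meeting. In \S\ref{exceptional} we prove that their limits are counterexamples to the Serret theorem, unless they lie on a geodesic hypersurface. This obstruction is in the spirit of the nonsmoothness of Markov partitions for toral automorphisms~\cite{bowen}, \cite{cawley}, though we assume no Markov property. It also shows that the exceptional null set of the usual nearest-integer algorithms has codimension at most one (Corollary~\ref{nearest}). Both halves of the proof give information on nonarithmetic lattices, but we do not obtain a classification of those.

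We use the following notation and standard facts. The curvature of $X$ has maximum $-1$, $\Gamma$ is any lattice, and $o\in X$ is a base point.
\begin{enumerate}
\item $\bd$ is a real algebraic manifold on which $\Isom X$ acts algebraically. Hausdorff dimension refers to a visual metric comparable to $e^{-(\xi|\eta)_o}$, and $Q=\dim\bd$. Thus $Q=n$ for real hyperbolic $(n+1)$-space, and $Q\ge2$ if $\dim X\ge3$. The boundary of a proper totally geodesic subspace has dimension at most $Q-2$, unless the subspace is a hyperplane of a real hyperbolic space.
\item Placing a boundary point at $\infty$ identifies $X$ with $N\times\Rbb_{>0}$. Here $N$ is a nilpotent group with a left-invariant Carnot--Carath\'eodory distance $d_N$; in the real case it is euclidean space. Its Haar measure is bi-invariant, and a ball of radius $r$ has measure proportional to $r^Q$. Left translations and dilations act on $X$ by isometries, and $t\mapsto(z,e^t)$ is a unit speed geodesic. We call $h$ the \newword{height} of $(z,h)$.
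\item Parabolic fixed points of $\Gamma$ are \newword{cusps}; all other boundary points are \newword{irrational}. We fix an invariant, locally finite family of disjoint open horoballs at the cusps, avoiding $o$. Their complement lies within some distance $R_0$ of $\Gamma o$, and the stabilizer of each is cocompact on its boundary. The \newword{depth} of a point is its distance from this complement. If both ends of a segment lie in any horoball, then a point of the segment at distance $\ge u$ from both ends is at distance $\ge u-O(1)$ from the complement of that horoball.
\item Let $H$ be the Zariski closure of a discrete group with infinite limit set. Then $H^\circ$ is reductive and has an $H$-invariant totally geodesic orbit $Y$. The set $\partial Y$ contains the limit set, and is the smallest nonempty closed $H$-invariant subset of $\bd$; see \cite{mostow}, \cite{chengreenberg}.
\end{enumerate}

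\section{Gauss-type maps and their paths}\label{maps}

\begin{definition}\label{algorithm}
Let $\Delta\subseteq\bd$ be a semialgebraic set with nonempty interior. Let $\{\Delta_a\}$ be a finite or countable family of disjoint semialgebraic subsets of $\Delta$, the \newword{pieces}, covering its irrational points. A \newword{continued fraction algorithm} for $\Gamma$ is a map $T$ of the irrational points of $\Delta$ to themselves, given on $\Delta_a$ by some $A_a\m\in\Gamma$, such that:
\begin{itemize}
\item[(a)] the set $\{A_a\}$ is contained in the union of a finite set and finitely many cosets of cusp stabilizers;
\item[(b)] there is $C$ such that, if $\xi$ has symbolic orbit $a_0a_1\cdots$, then $A_{a_0}\cdots A_{a_{t-1}}o$ is within $C$ of the ray $[o,\xi)$ and at distance at least $t/C-C$ from $o$.
\end{itemize}
Two points \newword{have the same tail} if their forward $T$-orbits meet. The \newword{exceptional set} $\Ecal_T$ consists of the irrational $\xi\in\bd$ such that $\Gamma\xi\cap\Delta$ contains points with different tails. If $\Ecal_T$ is empty, we say that \newword{the Serret theorem holds for~$T$}.
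\end{definition}

Condition (b) is the geometric form of the classical estimates $|\xi-p_t/q_t|\ll|q_t|^{-2}$ and $|q_t|\gg\lambda^t$, with $\lambda>1$. By \S\ref{intro}(3), condition (a) is equivalent to
\begin{itemize}
\item[(a$'$)] there is $C$ such that, for every $a$, the points $o$ and $A_ao$ are within $C$ either of each other or of one and the same horoball.
\end{itemize}

We say that $T$ is of \newword{nearest-integer type} if there is a cusp $c$, with stabilizer $P$, such that the cosets in (a) have the form $gP$ and no two distinct interior points of $\Delta$ are $P$-equivalent.

\begin{example}\label{iwasawa}
Let $\infty$ be a cusp with stabilizer $P$, and let $\iota\in\Gamma$ be an inversion, so that $d(\iota x,\iota y)=d(x,y)/(|x||y|)$ in the euclidean or Cygan metric. Let $\Delta$ be semialgebraic and contained in $\{|x|\le\rho\}$, with $\rho<1$. Suppose that $Tx=p\m\iota x\in\Delta$, where the level sets of $p=p(x)\in P$ are semialgebraic. These are the proper Iwasawa continued fractions of~\cite{lv}.

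Condition (a) is clear. For (b), apply the first $t$ branches used by $\xi$ to both $\xi$ and $\infty$, and let $\delta_t$ be the distance between the images. Then $\delta_1>1$ and $\delta_{t+1}\ge\delta_t/(\rho(\rho+\delta_t))$, so $\delta_t$ is bounded below and the geodesic joining the images passes near $o$. Since each step expands by at least $\rho^{-2}$, (b) follows. If $\Delta$ is a fundamental domain for $P$, then $T$ is of nearest-integer type. An instance is the Hurwitz algorithm taken modulo multiplication by units, with $\Gamma=\PGL_2\Zbb[i]$.
\end{example}

For irrational $\xi$, a \newword{$\xi$-path} is a sequence $g_0,g_1,\ldots$ in $\Gamma$ with $g_t\m\xi\in\Delta_{a_t}$ and $g_{t+1}=g_tA_{a_t}$. We picture the vertex $g_t$ as the point $g_to$. Two $\xi$-paths with a common vertex agree from there on. If $\xi$ has trivial stabilizer and two $\xi$-paths are disjoint, then $\xi\in\Ecal_T$. Finitely many translates of $\Delta$ cover $\bd$, so a $\xi$-path starts within a uniformly bounded distance of any point of $\Gamma o$.

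For real hyperbolic $X$ we also use the hyperboloid model, with $o=(1,0,\ldots,0)$; boundary points are then future null vectors up to scale. A subset of $\bd$ is \newword{round} if it is a finite boolean combination of sets $\{\xi:\langle\xi,e\rangle\ge0\}$, that is, of closed balls and points. A \newword{slow algorithm} is a map of $\bd$ given by elements of $\Gamma$ on the members of a finite partition into round sets.

\section{Walls and tails}\label{walls}

In this section and the next $X$ is real hyperbolic of dimension $n+1$. A \newword{wall} is a hyperplane whose $\Gamma$-orbit is locally finite.

\begin{theorem}\label{existence}
Suppose that any two distinct points of $\bd$ lie strictly on opposite sides of some wall. Then the Serret theorem holds for an algorithm $T$ with round pieces. Moreover, $T$ is the first-return map to $\Delta$ of a slow algorithm under which every irrational point enters $\Delta$.
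\end{theorem}

The algorithm follows a geodesic from some $\eta$ to $\xi$. Of $\eta$ it remembers only the position relative to those walls that look large from $\xi$. Two choices of $\eta$ are separated by finitely many such walls, so the choice is eventually forgotten.

Given $\xi$, place it at $\infty$ and write $\gamma o=(z(\gamma),h(\gamma))$. A closed ball $B\subset\bd$ with $\xi\notin B$ is then a euclidean ball, of radius $r(B)$. Write $B=\{\langle\cdot,e\rangle\ge0\}$ with $e$ a unit vector. Up to a common factor,
\[
1/h(\gamma)=-\langle\xi,\gamma o\rangle,\qquad 1/r(B)=-\langle\xi,e\rangle.
\]
Hence inequalities such as $r(B)\ge\kappa h(\gamma)$ define round sets of $\xi$'s.

The pairs $(\eta,\xi)$ whose geodesic passes within $R_0$ of $o$ form a compact set. For each of them some wall bounds a closed ball that has $\eta$ in its interior and misses $\xi$. By compactness there are a finite family $\Scal$ of such balls and $R>1$ such that all these pairs belong to
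\[
W=\bigl\{(\eta,\xi):\text{some $B\in\Scal$ has }\eta\in B,\ \xi\notin B,\ h(1)/R\le r(B)\le Rh(1)\bigr\}.
\]
The set $W$ is a finite union of products of round sets. It is compact and misses the diagonal, so its geodesics pass within a bounded distance of $o$.

Call $\gamma\in\Gamma$ a \newword{station} of $(\eta,\xi)$ if $\gamma\m(\eta,\xi)\in W$. Every $\gamma$ with $\gamma o$ within $R_0$ of the geodesic is a station. Conversely, for a constant $R_1$, every station satisfies
\begin{equation}\label{near}
|\eta-z(\gamma)|\le R_1h(\gamma).
\end{equation}
In particular, the number of stations with height in any interval $[h,2h]$ is uniformly bounded. If $\xi$ is irrational, the geodesic keeps leaving the horoballs, and there are stations of arbitrarily large height.

Let $\Bcal=\Gamma\Scal$. If a sphere of radius $\ge h(1)/R$ meets the ball $|z-z(1)|\le R_1h(1)$, then its hyperplane passes within a bounded distance of $o$. Let $\Ncal$ be the finite set of balls in $\Bcal$ whose hyperplanes pass within that distance. The \newword{state} of $(\eta,\xi)\in W$ is the pair $(\xi,\sigma)$, where
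\[
\sigma=\{B\in\Ncal:\eta\in B,\ \xi\notin B,\ r(B)\ge h(1)/R\}.
\]
The state of $(\eta,\xi)$ \newword{at} a station $\gamma$ is the state of $\gamma\m(\eta,\xi)$. The pairs with a given $\sigma$ form a finite union of products of round sets. Hence the set $\Sigma$ of all states is a finite disjoint union of round sets, one for each $\sigma$, and these sets cover $\bd$.

\begin{lemma}\label{forget}
Let $\eta,\eta'\ne\xi$. Above some height, $(\eta,\xi)$ and $(\eta',\xi)$ have the same stations and the same states at them. If both pairs lie in $W$ and have the same state, this holds at all heights $\ge h(1)$.
\end{lemma}
\begin{proof}
Whether $\gamma$ is a station, and the state at $\gamma$, depend on $\eta$ only through the list of balls $B\in\Bcal$ with $\eta\in B$, $\xi\notin B$ and $r(B)\ge h(\gamma)/R$. If $B$ contains exactly one of $\eta,\eta'$, then its boundary meets the euclidean segment $[\eta,\eta']$. The hyperplanes of such balls of radius $\ge1$ meet a fixed compact subset of $X$. There are thus finitely many of them, and their radii are bounded; this is the first statement.

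For the second, \eqref{near} shows that such a ball of radius $\ge h(1)/R$ would belong to $\Ncal$, and would distinguish the two states.
\end{proof}

Fix a null vector representing $\xi$. We say that $\gamma$ is \newword{later} than $\delta$ if the vector $\gamma\m\xi$ is lexicographically smaller than $\delta\m\xi$. This does not depend on the scale of $\xi$. The first coordinate of $\gamma\m\xi$ is proportional to $1/h(\gamma)$, so being later implies $h(\gamma)\ge h(\delta)$ and is implied by $h(\gamma)>h(\delta)$. Fix also a total order on the subsets of $\Ncal$.

\begin{definition}\label{phi}
Let $(\xi,\sigma)$ be the state of $(\eta,\xi)\in W$, with $\xi$ irrational. Among the stations later than $1$ consider the earliest ones; they are finite in number and share the vector $\gamma\m\xi$. Let $\Phi(\xi,\sigma)$ be the state at one of them whose second component is least. If several stations give this state, we use the first in a fixed enumeration of $\Gamma$, and call it the \newword{successor}.
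\end{definition}

By Lemma~\ref{forget}, neither $\Phi(\xi,\sigma)$ nor the successor depends on $\eta$. We may therefore compute a whole $\Phi$-orbit along a single geodesic. The orbit runs through the successive values of $\gamma\m\xi$ at the stations, taking the least state for each value.

\begin{proof}[Proof of the first statement of Theorem~\ref{existence}]
Consider two states over $\Gamma$-equiv\-a\-lent irrational points. They are the states of pairs $(\eta,\xi)$ and $(\eta',\xi)$ at suitable stations. By Lemma~\ref{forget} and the description just given, their $\Phi$-orbits meet.

Successive stations satisfy~\eqref{near}. Their heights do not decrease, and double within a bounded number of steps. This gives (b).

Let $\gamma$ be the successor for $(\eta,\xi)\in W$. No station has height strictly between $h(1)$ and $h(\gamma)$. Hence the segment
\begin{equation}\label{gap}
\{(\eta,h):e^{R_0}h(1)<h<e^{-R_0}h(\gamma)\}
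\end{equation}
is empty or lies in a single horoball. This gives (a$'$).

For a given $\gamma$, the stations with heights in $[h(1),h(\gamma)]$ lie in a finite subset of $\Gamma$ that depends only on $\gamma$. Thus the pairs $(\eta,\xi)$ with prescribed $\sigma$, successor $\gamma$, and new second component $\sigma'$ form a finite union of products of round sets. Projecting, we see that the pieces of $\Phi$ are round.

It remains to place $\Sigma$ inside $\bd$. The pairs of fixed points of loxodromic elements of $\Gamma$ are dense in $\bd\times\bd$, so $\Gamma$ can move a closed hemisphere into any open ball. Cut each component of the disjoint union $\Sigma$ along an equator, and move the parts into pairwise disjoint balls. Let $\Delta$ be the image and $T$ the conjugate of $\Phi$. Only finitely many elements of $\Gamma$ have been used, so (a) and (b) persist.
\end{proof}

\begin{remark}
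If a loxodromic element of $\Gamma$ fixes $\eta$ and $\xi$, it permutes the stations of $(\eta,\xi)$, preserving their order and states. So loxodromic fixed points are eventually periodic for $T$, and the converse follows from (b). The cycles of $T$ therefore correspond bijectively to the $\Gamma$-orbits of loxodromic fixed points.
\end{remark}

\section{Finitely many branches}\label{slow}

\begin{proof}[Proof of the second statement of Theorem~\ref{existence}]
We add finitely many round sets to $\Sigma$, in which long steps are carried out one translation at a time.

Cut $\Sigma$ into finitely many round sets $\Theta$, on each of which $\sigma$ is fixed and a single $\eta$ represents all the states. Fix $\Theta$ and $\eta$. The horoball containing~\eqref{gap} is near $o$, so there are finitely many possibilities for its center $c$. If $\xi$ stays away from these centers, the segment has bounded length and $\Phi$ uses finitely many branches. Since $\xi$ stays away from $\eta$, we need only treat $\xi$ in a small neighborhood of a center $c\ne\eta$.

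We change coordinates so that $c=\infty$, with horoball $\{h>1\}$. The translations in $\Gamma$ form a lattice $\Lambda<\Rbb^n$. Our neighborhood is $\{|\xi-\eta|>L\}$, with $L$ large; the constants $D,K$ below do not depend on $L$.

The geodesic $(\eta,\xi)$ is a large semicircle. Stations have height at most $1$, so each is near its ascending or its descending end. Those near the ascending end that are later than $1$ lie within a bounded distance of $o$. They account for finitely many branches, whose pieces we set aside. For the remaining $\xi$ the successor is near the descending end. There is a station near the point where the geodesic leaves the horoball, so the successor belongs to
\[
G(\xi)=\{\gamma:d(\gamma o,(\xi,1))\le D\}
\]
for a suitable $D$. For large $L$ every element of $G(\xi)$ is later than $1$. Thus $\Phi$ selects the least state at the earliest stations in $G(\xi)$.

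This selection involves $\eta$ only through its membership in the balls $\gamma B$, with $\gamma\in G(\xi)$ and $B\in\Scal\cup\Ncal$. As $\xi$ ranges over $\Rbb^n$, these balls fall into finitely many $\Lambda$-orbits. For some $K$, the boundary of each passes within euclidean distance $K$ of $\xi$, and is of one of two kinds: a sphere of radius at most $K$, or a level set of one of finitely many pairwise nonproportional unit linear forms $f_i$. By local finiteness $f_i(\Lambda)$ is discrete, so $\ker f_i$ is spanned by vectors of $\Lambda$. We take $L>3K$.

Cut $\Rbb^n$ into polyhedra according to whether each $f_i(\xi-\eta)$ is less than $-K$, in $[-K,K]$, or greater than $K$. Fix one polyhedron, and let $J$ be the set of indices of the middle kind. For the remaining $\xi$ in this polyhedron, the membership of $\eta$ is decided as follows:
\begin{itemize}
\item for a sphere, $\eta$ is on the side of $\infty$;
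\item for a level set of $f_i$ with $i\notin J$, the side is given by the fixed sign of $f_i(\eta-\xi)$;
\item for a level set of $f_i$ with $i\in J$, we use the actual value $f_i(\eta)$.
\end{itemize}
These rules are invariant under $\Lambda_J=\Lambda\cap\bigcap_{i\in J}\ker f_i$. Use them to perform the selection at every point of the strip
\[
V=\{\xi:|f_i(\xi-\eta)|\le K\text{ for all }i\in J\}.
\]
We get a $\Lambda_J$-periodic partial map $\Psi$ that agrees with $\Phi$ on the points under consideration. On any bounded set it has finitely many branches, with round pieces.

Now adjoin to $\Sigma$ a copy of $V$, and send the points under consideration into it by the identity. Extend a basis of $\Lambda_J$ to a basis of $\Rbb^n$. In the copy, add or subtract one basis vector of $\Lambda_J$ at a time, until the corresponding coordinates all lie in $[0,1)$. The point is then in a bounded subset of $V$, where we apply $\Psi$. If $\Psi$ is undefined or its value is not in $\Sigma$, we send the point to the least state over itself.

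Doing this in all the finitely many cases, we obtain a map with finitely many round pieces whose first return to $\Sigma$ is $\Phi$. Every irrational point reaches $\Sigma$. We place the enlarged disjoint union inside $\bd$ as in \S\ref{walls}. Finally, we cut the complement of the image along an equator, and move both parts into the interior of $\Delta$ by elements of $\Gamma$.
\end{proof}

\section{Paths that do not meet}\label{entropy}

From now on $X$ is any rank-one space of dimension at least $3$, and $T$ is any algorithm for $\Gamma$. Consider the fixed-point sets in $\bd$ of the nontrivial elements of $\Gamma$, and the Zariski closures of the boundaries of $\Delta$ and of the $\Delta_a$. Let $\Zcal$ be the family of finite intersections of $\Gamma$-translates of these sets. It is a countable family of proper algebraic subsets of $\bd$. A point in none of them is \newword{generic}; generic points are irrational.

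For $D>0$, let $F_D$ be the set of $\xi$ with the following property. For every $m$ there are an irrational $\xi'$ within $1/m$ of $\xi$ and two $\xi'$-paths, starting within $D$ of $o$, whose first $m$ vertices form disjoint sets. The set $F_D$ is closed.

\begin{lemma}\label{generic}
Every generic point of $F_D$ is exceptional.
\end{lemma}
\begin{proof}
Along a subsequence of $m$'s the two starting vertices $g,g'$ are constant. The points $g\m\xi$ and $g'^{-1}\xi$ lie in the closure of $\Delta$, and hence in its interior. All their $T$-images are interior to their pieces. So the $\xi$-paths from $g$ and $g'$ agree with the $\xi'$-paths for any prescribed number of steps, once $m$ is large. They are therefore disjoint, and $\xi$ has trivial stabilizer.
\end{proof}

Let $\varphi_t$ be the geodesic flow, and $v^+$ the forward endpoint of $v\in T^1X$. Fix a torsion-free subgroup $\Gamma'$ of finite index in $\Gamma$. Consider the vectors $v$ such that, for every $t\in\Rbb$, some $\gamma\in\Gamma$ has $\gamma o$ within $D$ of the base point of $\varphi_tv$ and $\gamma\m v^+\in F_D$. Their image $\Kcal_D$ in $\Gamma'\backslash T^1X$ is compact and flow-invariant.

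\begin{theorem}\label{many}
We have $\sup_D h_{\mathrm{top}}(\Kcal_D)\ge Q-1$. If $\Gamma$ is cocompact or $T$ is of nearest-integer type, then $h_{\mathrm{top}}(\Kcal_D)\ge Q-1$ for some $D$.
\end{theorem}

We will color a low horosphere according to where the paths starting there arrive. The border between colors must be at least as large as a hypersurface. The next lemma is the averaging behind the Poincar\'e inequality on $N$. The one after it lets us avoid the cusps one scale at a time, as in the Schmidt games of~\cite{dani}.

Choose measurably, for each $u\in N$, a shortest curve from $1$ to $u$, and let $[x,xu]$ be its left translate by $x$. Balls $B(z,r)$ refer to $d_N$.

\begin{lemma}\label{curves}
Let $d_N(z,z')\le h$, and let $x,y$ be independent and uniform in $B(z,h)$ and $B(z',h)$. Then $[x,y]\subseteq B(z,4h)$, and $[x,y]$ meets a given ball of radius $r\le h$ with probability at most $4\cdot6^Q(r/h)^{Q-1}$.
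\end{lemma}
\begin{proof}
The element $u=x\m y$ lies in $B(1,3h)$. Fix it, and choose at most $4h/r$ points $p_i$ that are $r$-dense in $[1,u]$. If $[x,xu]$ meets $B(w,r)$, then some $xp_i$ lies in $B(w,2r)$. By right invariance, the set of such $x$ has measure at most $4h/r$ times that of $B(w,2r)$. Now integrate over $u$.
\end{proof}

\begin{lemma}\label{cusp}
Let $\varepsilon>0$. For all large $L$, and all $R$ large in terms of $L$, the following holds. If $(z,h)$ has depth at most $R$, then the set of $z'\in B(z,4h)$ such that $(z',h/L)$ has depth greater than $R$ has diameter at most $\varepsilon h$.
\end{lemma}
\begin{proof}
Take $R$ larger than the distance from $(z,h)$ to any of the points $(z',h/L)$. Those of depth greater than $R$ then all lie in one horoball, the one containing $(z,h)$. Suppose that two of them have $d_N(z',z'')>\varepsilon h$. The segment joining them passes within $O_\varepsilon(1)$ of $(z,h)$, at a point whose distance from both ends is at least $\log L-O_\varepsilon(1)$. By \S\ref{intro}(3) that point has depth at least $R+\log L-O_\varepsilon(1)$. For large $L$ this is impossible.
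\end{proof}

\begin{proof}[Proof of Theorem~\ref{many}]
The endpoints of the rays that stay at bounded depth have full dimension for a Riemannian metric on $\bd$~\cite{dani}. Hence one of them, $\xi$, is generic. We place it at $\infty$; all paths below are $\xi$-paths.

Since $Q>1$, we can fix $\varepsilon,\kappa\in(0,1)$ with $4\cdot6^Q(16^{Q-1}\kappa+\varepsilon^{Q-1})\le1/9$. Let $L\ge16$ be large, and put $M=\kappa L^{Q-1}$ and $h_j=L^{-j}$. A \newword{$j$-chain} is a finite sequence in $N$ with consecutive distances at most $h_j$.

There is $C_1$, depending only on the constant $C$ in (b), such that a point of height $\le1$ within $C$ of the vertical line over $z$ has $N$-coordinate in $B(z,C_1)$. Let $U_0$ be a $0$-chain whose ends are more than $2C_1+6$ apart. Choose $R$ as in Lemma~\ref{cusp}, and so large that $U_0\times\{1\}$ has depth at most $R$. Define
\[
U_{j+1}=\Bigl\{z'\in\bigcup_{z\in U_j}B(z,4h_j):(z',h_{j+1})\text{ has depth at most }R\Bigr\}.
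\]
All the $U_k$ lie in a fixed bounded set. A point $z\in U_k$ is within $8h_j$ of $U_j$ for each $j\le k$. So the upward ray from $(z,h_k)$ has depth bounded independently of $z$ and $k$.

\smallskip
\emph{Step 1: colors.} Let $k$ be large. For each $z\in U_k$ choose a path that starts within $R+O(1)$ of $(z,h_k)$. By (b) it stays within $C$ of the upward ray from its starting point, and its height tends to infinity. By (a$'$), the midpoint of a step of length $\lambda$ has depth at least $\lambda/2-O(1)$. Hence the steps are bounded independently of $z$ and $k$.

The \newword{lower part} of the path consists of the vertices that precede the first one of height $\ge1$. The \newword{color} of $z$ is the last vertex of the lower part. Points of different colors have disjoint lower parts. For large $k$ the color of $z$ has $N$-coordinate in $B(z,C_1+1)$, so points more than $2C_1+2$ apart have different colors.

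Call $z\in U_k$ a \newword{border point} if some point of $U_k\cap B(z,h_k)$ has a different color. Let $E_k$ be a maximal $h_k$-separated set of border points.

\smallskip
\emph{Step 2: $|E_k|\ge M^k$.} Suppose not, and put $m_j(z)=|E_k\cap B(z,8h_j)|$. For $j=0,\ldots,k$ we construct a $j$-chain in $U_j$ on which $m_j<M^{k-j}$. We start with $U_0$.

Let $z_0,\ldots,z_q$ be the $j$-chain. Call $z'\in B(z_i,4h_j)$ \newword{bad} if $z'\notin U_{j+1}$ or $m_{j+1}(z')\ge M^{k-j-1}$. By Lemma~\ref{cusp}, the bad points of the first kind lie in one ball of radius $\varepsilon h_j$. Among those of the second kind, take a maximal family with mutual distances greater than $16h_{j+1}$. The balls of radius $8h_{j+1}$ around its members are disjoint and lie in $B(z_i,8h_j)$, so it has fewer than $M$ members. Thus the bad points of the second kind lie in fewer than $M$ balls of radius $16h_{j+1}$.

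By Lemma~\ref{curves}, the curve from a random $x\in B(z_i,h_j)$ to a random $y\in B(z_{i+1},h_j)$ meets one of these balls with probability at most $1/9$. Call $x$ \newword{good} if the curve avoids them for at least two thirds of the $y$'s. At least two thirds of the $x$'s are good. We can therefore choose successively $x_i\in B(z_i,h_j)$, good for $i<q$, so that no $[x_i,x_{i+1}]$ contains a bad point. Subdividing these curves gives the $(j+1)$-chain. Its ends have moved by at most $h_j$.

On the $k$-chain we have $m_k=0$. It thus contains no border point, and its color is constant. But its ends are more than $2C_1+2$ apart, a contradiction.

\smallskip
\emph{Step 3: entropy.} Put $\ell=\log L$. For $z\in E_k$ let $v_z$ be the upward unit vector at $(z,h_k)$. The forward orbits of all these vectors lie in a compact forward-invariant subset of $\Gamma'\backslash T^1X$.

Let $r$ be small, and suppose that the orbits of $v_z$ and $v_{z'}$ are $r$-close in the quotient at the times $0,\ell,\ldots,k\ell$. Then a single $\gamma\in\Gamma'$ takes $(z',1)$ close to $(z,1)$ and $(z',h_k)$ close to $(z,h_k)$. Given $z$, the first condition leaves boundedly many $\gamma$, and for each of them the second leaves boundedly many $z'$. So a fixed proportion of the $v_z$ form a $(k+1,r)$-separated set for $\varphi_\ell$.

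By Misiurewicz's proof of the variational principle~\cite[Theorem~8.6]{walters}, a limit of the averages over these orbit segments is a $\varphi_\ell$-invariant measure of entropy at least $\log M$. It is carried by the closed flow-invariant set $\Omega$ of all limits
\[
\lim_i\Gamma'\varphi_{t_i}v_{z_i},\qquad z_i\in E_{k_i},\quad t_i\to\infty,\quad k_i\ell-t_i\to\infty.
\]

Each $z_i$ comes with two paths having disjoint lower parts: its own and that of a neighbor of another color. Let $g_i,g_i'$ be their first vertices at or above the height of $\varphi_{t_i}v_{z_i}$. As the steps are bounded, these vertices are within some $D_0$ of its base point, and the number of vertices following them in the lower parts tends to infinity. Hence every limit of $g_i\m\xi$ lies in $F_{2D_0}$. It follows that $\Omega\subseteq\Kcal_{2D_0}$, and so
\[
h_{\mathrm{top}}(\Kcal_{2D_0})\ge\frac{\log M}{\log L}=Q-1+\frac{\log\kappa}{\log L}.
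\]
Letting $L\to\infty$ proves the first statement.

\smallskip
\emph{Step 4: uniformity.} For the second statement we need $D_0$ independent of $L$. This is clear for cocompact $\Gamma$, since the set $\{A_a\}$ is then finite and every depth is $0$.

Let $T$ be of nearest-integer type, with cusp $c$. In this step the constants do not depend on $L$. For large $i$, near the height in question both paths are within $C+1$ of the vertical line over $z_i$. Suppose that the step arriving at $g_i$ or at $g_i'$ has large length $\lambda$. Then the line contains a point $y$ of depth at least $\lambda/2-O(1)$, close to the midpoint of that step.

Consider, in either path, the step that first reaches the height of $y$. It passes within $O(1)$ of $y$, and its ends are at distance at least $\lambda/2-O(1)$ from $y$. Let $g$ be its final vertex. Both ends of the step are within $O(1)$ of the horoball centered at $gc$, so this is the horoball containing $y$. The final vertices $g,g'$ obtained from the two paths thus satisfy $gc=g'c$. Then $g\m\xi$ and $g'^{-1}\xi$ are $P$-equivalent interior points of $\Delta$. They coincide, and $g=g'$ by genericity. For large $i$ both vertices belong to the lower parts, which are disjoint. This contradiction bounds $\lambda$, and hence $D_0$.
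\end{proof}

\section{The exceptional set}\label{exceptional}

\begin{theorem}\label{obstruction}
Suppose that $\dim\Ecal_T<Q-1$. Then $X$ is real hyperbolic. Moreover, there is a hyperplane $Y$, with $\partial Y$ contained in a member of $\Zcal$, such that:
\begin{itemize}
\item[(i)] if $\Gamma$ is arithmetic, the stabilizer of $Y$ in $\Gamma$ has finite covolume in $Y$;
\item[(ii)] if $\Gamma$ is cocompact or $T$ is of nearest-integer type, this stabilizer is cocompact in $Y$.
\end{itemize}
\end{theorem}

We need the following form of a well-known relation between entropy and dimension.

\begin{lemma}\label{dimension}
Let $\mu$ be a compactly supported ergodic probability measure for the geodesic flow on $\Gamma'\backslash T^1X$, and let $E\subseteq\bd$ be a Borel set. If $\{v:v^+\in E\}$ has positive measure for the lift of $\mu$, then $\dim E\ge h(\mu)$.
\end{lemma}
\begin{proof}
Let $s<h(\mu)$. By the Brin--Katok theorem~\cite{brinkatok}, there are $r,t_0$ and a subset $F$ of $\{v:v^+\in E\}$ of positive measure with the following property. For $v\in F$ and $t\ge t_0$, the vectors that stay $r$-close to the orbit of $v$ during $[0,t]$ have $\mu$-measure at most $e^{-st}$. We may assume that $F$ has very small diameter. If $v,w\in F$ have endpoints within $\theta e^{-t}$, with $\theta$ a small constant, then their geodesics are close at the times $0$ and $t+1$. By convexity their orbits are $r$-close during $[0,t]$. Hence the image under $v\mapsto v^+$ of the measure on $F$ gives mass $O(\rho^s)$ to balls of radius $\rho$, and $\dim E\ge s$.
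\end{proof}

\begin{proof}[Proof of Theorem~\ref{obstruction}]
By Theorem~\ref{many} and the variational principle, some $\Kcal_D$ carries an ergodic measure $\mu$ with
\[
h(\mu)>\max(\dim\Ecal_T,\,Q-2).
\]
In case (ii) we may assume $h(\mu)\ge Q-1$, because the flow on $\Kcal_D$ is expansive and so has an ergodic measure of maximal entropy.

The set $\Ecal_T$ is $\Gamma$-invariant. By Lemmas~\ref{generic} and~\ref{dimension}, $v^+$ is therefore nongeneric for almost every $v$. By the descending chain condition, each nongeneric $\xi$ lies in a least member $Z(\xi)$ of $\Zcal$, and $Z(\gamma\xi)=\gamma Z(\xi)$. Since $\Zcal$ is countable, there is $Z$ such that
\[
V=\{v\in T^1X:Z(v^+)=Z\}
\]
has positive measure. Let $\Lambda$ be the stabilizer of $Z$ in $\Gamma'$. The set $V$ is invariant under the flow and under $\Lambda$, and is disjoint from $\gamma V$ for all other $\gamma\in\Gamma'$. So $\Lambda\backslash V$ injects into $\Gamma'\backslash T^1X$, and its image has full measure by ergodicity. Thus $\mu$ lifts to an invariant probability measure $\mu'$ on $\Lambda\backslash T^1X$ with the same entropy.

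By Poincar\'e recurrence, both endpoints of $\mu'$-almost every geodesic are limit points of $\Lambda$. By Lemma~\ref{dimension} the limit set has dimension greater than $Q-2$; in particular it is infinite. Let $H$ be the Zariski closure of $\Lambda$, and $Y$ the subspace given by \S\ref{intro}(4). As $H$ preserves $Z$, we have $\partial Y\subseteq Z$, so $Y\ne X$. By \S\ref{intro}(1), $X$ is real hyperbolic, of dimension $n+1=Q+1$, and $Y$ is a hyperplane.

(i) Up to finite index, $\Gamma$ is the image of $\mathbf{G}(\Zbb)$, for a $\Qbb$-group $\mathbf{G}$, under a surjection $\mathbf{G}(\Rbb)^\circ\to(\Isom X)^\circ$ with compact kernel. Let $\mathbf{H}$ be the identity component of the Zariski closure of the preimage of $\Lambda$ in $\mathbf{G}(\Zbb)$. It is a $\Qbb$-group with Zariski dense integral points, and hence has no nontrivial rational character. By~\cite{bhc}, $\mathbf{H}(\Zbb)$ is a lattice in $\mathbf{H}(\Rbb)$. Since $\mathbf{H}(\Rbb)^\circ$ maps onto $H^\circ$, which is transitive on $Y$, the group $\Gamma\cap H$ has finite covolume in $Y$.

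(ii) The measure $\mu'$ lives on $\Lambda\backslash T^1Y$ and has entropy at least $n-1$. By Otal and Peign\'e~\cite{otalpeigne}, the entropy of an invariant probability measure is at most the critical exponent $\delta(\Lambda)$, with equality only if the Bowen--Margulis measure is finite and proportional to it. Here $\delta(\Lambda)\le n-1$, so equality holds. Finiteness implies that $\Lambda$ is of divergence type, so its conformal density of dimension $n-1$ is unique up to a scalar~\cite{sullivan}. This density is therefore the Lebesgue one, and $\mu'$ is the normalized Liouville measure. Hence $\Lambda\backslash Y$ has finite volume, and its unit tangent bundle maps into $\Kcal_D$. A ray toward a cusp has unbounded depth, so $\Lambda\backslash Y$ has no cusps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{bianchi}]
If (2) fails, Theorem~\ref{obstruction} gives $\dim\Ecal_T\ge Q-1>0$ for every $T$.

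If (2) holds, then $X$ is real hyperbolic and some hyperplane has a stabilizer of finite covolume. The same is true of its images under the commensurator of $\Gamma$, and all such hyperplanes are walls~\cite[Theorem~1.13]{raghunathan}. The closure of the commensurator contains $(\Isom X)^\circ$ \cite[\S6.2]{zimmer}. Hence walls are dense among hyperplanes, and Theorem~\ref{existence} applies.

For $\PGL_2\Ocal_K$, the plane over the real axis is stabilized by $\PGL_2\Zbb$, so (2) holds; the required map is the slow algorithm of Theorem~\ref{existence}. The complex hyperbolic plane has no totally geodesic hypersurfaces.
\end{proof}

Even when a group admits a Serret theorem, its customary algorithms do not provide it.

\begin{corollary}\label{nearest}
Let $X$ be real hyperbolic of dimension $n+1\ge3$, and let $T$ be of nearest-integer type. Then $\dim\Ecal_T\ge n-1$ in each of the following cases:
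\begin{itemize}
\item[(i)] $\Gamma$ preserves orientation, and $T$ is as in Example~\ref{iwasawa}, with $\Delta$ a polyhedral fundamental domain for $P$;
\item[(ii)] $n\ge4$, and $\Gamma$ is commensurable with the integral orthogonal group of a rational quadratic form of signature $(n+1,1)$.
\end{itemize}
\end{corollary}
\begin{proof}
Otherwise Theorem~\ref{obstruction} gives a hyperplane $Y$ with cocompact stabilizer, so that $\partial Y$ contains no cusp.

In case (i) there are no reflections in $\Gamma$. Hence $\partial Y$ lies in a translate of the Zariski closure of the boundary of $\Delta$ or of a piece. It is then a translate of the sphere spanned by a face of $\Delta$, which passes through the cusp $\infty$.

In case (ii) the normal line to $Y$ is the fixed space of a group of rational matrices, and so is rational. On its orthogonal complement the form is indefinite in at least five variables. By Meyer's theorem it has a rational null vector there, and this is a cusp on $\partial Y$.
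\end{proof}

In particular, the Hurwitz algorithm fails the Serret theorem on a set of dimension at least $1$, even if tails are compared only up to units. By (ii), in dimension $n\ge4$ no semialgebraic change of the fundamental domain can repair a proper nearest-integer algorithm for these groups. Some additional memory, such as the set $\sigma$ of \S\ref{walls}, is needed.

\end{document}
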